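\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\title[Translated Gaussians at the Hardy endpoint]
      {Translated Gaussians realizing the Hardy uncertainty endpoint with a compactly
       supported real potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fu and Sun recently proved that the equation $i\partial_tu+\partial_x^2u=Vu$ on
$\R\times[0,1]$ has a nonzero smooth solution with
$e^{x^2/4}u(\cdot,0),e^{x^2/4}u(\cdot,1)\in L^2(\R)$ for some smooth real potential $V$
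supported in a fixed compact spatial interval. Their solution is self-similar, with a
profile built from a confluent hypergeometric function. We give a shorter proof. We move
the two tails of the free Gaussian toward the origin, by a change of variable that preserves
the continuity equation. No special function or auxiliary differential equation is needed,
and the potential never has to be computed. The same example shows that $V$ can be
arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

We study solutions of
\begin{equation}\label{eq:schr}
  Lu:=i\partial_tu+\partial_x^2u=V(x,t)\,u
  \qquad\text{on }\R\times[0,1],
\end{equation}
where $V$ is bounded, that have Gaussian decay at the initial and final times:
\begin{equation}\label{eq:weights}
  e^{x^2/\beta^2}u(\cdot,0)\in L^2(\R),
  \qquad
  e^{x^2/\alpha^2}u(\cdot,1)\in L^2(\R),
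  \qquad \alpha,\beta>0 .
\end{equation}
For $V=0$, the $L^2$ form of Hardy's uncertainty principle
\cite{Hardy-1933,CowlingPrice-1983} rules out nonzero solutions whenever
$\alpha\beta\le4$. Escauriaza, Kenig, Ponce and Vega extended this to a large class of
bounded potentials, which contains the compactly supported ones, first for $\alpha\beta<2$
\cite{EKPV-JEMS-2008} and then for $\alpha\beta<4$ \cite{EKPV-Duke-2010}. They also showed
that uniqueness fails at $\alpha\beta=4$ for a complex potential
\cite[Thm.~2]{EKPV-Duke-2010}, and they asked in \cite[Sec.~2]{EKPV-BAMS-2012} whether it
can fail for a real one.

Cassano and Fanelli \cite{CassanoFanelli-2015} found a real example in the presence of a
magnetic field. The scalar question was settled by Fu and Sun \cite{FuSun-2026}, whose
potential is moreover compactly supported. They rescale a fixed profile by a time-dependent
width, and choose the width to solve a nonlinear differential equation so that the
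quadratic part of the potential cancels. To remove what is left of the potential for large
$|x|$, they solve Kummer's equation for the profile, and use the positivity and asymptotics
of the Tricomi function.

This note gives a simpler proof of their main result \cite[Thm.~1.1]{FuSun-2026}, which is
the following statement at the symmetric endpoint $\alpha=\beta=2$.

\begin{theorem}\label{thm:main}
Let $R>0$. There exist a nowhere vanishing function $u\in C^\infty(\R\times[0,1])$ and a
scalar potential
\[
  V\in C^\infty(\R\times[0,1];\R)\cap L^\infty(\R\times[0,1]),
  \qquad V(x,t)=0\quad\text{for }|x|\ge R,
\]
such that \eqref{eq:schr} holds and
\[
  e^{x^2/4}u(\cdot,0)\in L^2(\R),
  \qquad
  e^{x^2/4}u(\cdot,1)\in L^2(\R).
\]
\end{theorem}

The free Gaussian $G$ that is extremal in Hardy's theorem just fails these conditions, since
$e^{x^2/4}|G|$ is constant at $t=0$ and $t=1$. For $a>0$, however, its translate
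$G(x+a,t)$ satisfies them on the right half-line, and $G(x-a,t)$ satisfies them on the left
half-line. Both translates are free solutions. So we only have to join them across
$[-R,R]$ in such a way that $Lu/u$ is real, and one change of variable does this.

As in \cite{FuSun-2026}, we define $V$ from $u$ and deduce that it is real from the
continuity equation. That device goes back to Madelung's form of the Schr\"odinger
equation \cite{Madelung-1927} and is standard in quantum control; see for instance
\cite{CufaroPetroni-1999}. The unitary substitution
$f\mapsto\sqrt{\sigma'}\,f\circ\sigma$, familiar from the Liouville transformation, is also
classical. To our knowledge, the use of translated tails for this problem is new.
Section~\ref{sec:construction} contains the whole proof and relies on no cited result.
Section~\ref{sec:remarks} records some by-products and compares the two constructions.

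\section{The construction}\label{sec:construction}

For a smooth complex function $w(x,t)$, let $J[w]=\im(\overline w\,\partial_xw)$ be its
current. Since $|\partial_xw|^2$ is real,
\begin{equation}\label{eq:cont}
  \im(\overline w\,Lw)=\tfrac12\,\partial_t|w|^2+\partial_xJ[w].
\end{equation}

\subsection{The free Gaussian}
Put
\begin{equation}\label{eq:G}
  G(x,t)=z^{-1/2}e^{-x^2/(4z)},
  \qquad z=z(t)=\frac{1-i}{2}+it .
\end{equation}
As $\operatorname{Re}z=\frac12$, the principal square root makes $G$ smooth and nowhere
zero. This is the heat kernel at complex time, up to a constant, so $LG=0$. From
$\partial_xG/G=-x/(2z)$ we get
\begin{equation}\label{eq:JG}
  J[G]=c(t)\,x\,|G|^2,
  \qquad\text{where}\quad c(t)=-\im\frac1{2z(t)} .
\end{equation}
Finally, $1/z(0)=1+i$ and $1/z(1)=1-i$, so
\begin{equation}\label{eq:Gend}
  |G(x,0)|=|G(x,1)|=2^{1/4}e^{-x^2/4}.
\end{equation}

\subsection{The translated tails}
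Fix a nonzero even function $\eta\in C_c^\infty((-R,R))$ with $\eta\ge0$, and set
\[
  \sigma(x)=x+\int_0^x\eta(s)\,ds,
  \qquad
  \psi(x)=\int_{-R}^x\Bigl(\frac{\sigma}{\sigma'}-\sigma\sigma'\Bigr)(s)\,ds .
\]
Then $\sigma$ is odd, $\sigma'\ge1$, and $\sigma(x)=x\pm a$ for $\pm x\ge R$, where
$a=\int_0^R\eta>0$. The integrand defining $\psi$ is odd and vanishes outside $(-R,R)$, so
$\psi(x)=0$ for $|x|\ge R$. Our solution is
\begin{equation}\label{eq:u}
  u(x,t)=\sqrt{\sigma'(x)}\;G(\sigma(x),t)\,e^{ic(t)\psi(x)} .
\end{equation}
It is smooth and nowhere zero, and
\begin{equation}\label{eq:tails}
  u(x,t)=G(x\pm a,t)\qquad\text{for }\pm x\ge R .
\end{equation}

\begin{lemma}\label{lem:real}
The function $Lu/u$ is real-valued.
\end{lemma}

\begin{proof}
By \eqref{eq:u} and the definition of $\psi$,
\[
  |u|^2=\sigma'\,|G(\sigma,t)|^2,
  \qquad
  \im\frac{\partial_xu}{u}=c\,\sigma\sigma'+c\,\psi'=\frac{c\,\sigma}{\sigma'} .
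\]
The product of these two quantities is $J[u]$, so \eqref{eq:JG} gives
$J[u](x,t)=J[G](\sigma(x),t)$. By \eqref{eq:cont} and the chain rule,
\[
  \im(\overline u\,Lu)(x,t)=\sigma'(x)\,\im(\overline G\,LG)(\sigma(x),t)=0 .
\]
Hence $Lu/u=\overline u\,Lu/|u|^2$ is real.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=Lu/u$. Then \eqref{eq:schr} holds, $V$ is smooth because $u$ has no zeros, and $V$
is real by Lemma~\ref{lem:real}. By \eqref{eq:tails} and $LG=0$, the function $V$ vanishes
for $|x|\ge R$. Being continuous on $[-R,R]\times[0,1]$, it is bounded. For $t\in\{0,1\}$
and $|x|\ge R$, formulas \eqref{eq:Gend} and \eqref{eq:tails} give
\begin{equation}\label{eq:gain}
  e^{x^2/4}|u(x,t)|=2^{1/4}e^{x^2/4-(|x|+a)^2/4}=2^{1/4}e^{-a^2/4}\,e^{-a|x|/2}.
\end{equation}
Since $a>0$, it follows that $e^{x^2/4}u(\cdot,t)\in L^2(\R)$ at both times.
\end{proof}

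\section{Remarks}\label{sec:remarks}

\begin{remark}[Small potentials and faster decay]
Replace $\eta$ by $\varepsilon\eta$, with $0\le\varepsilon\le1$. The function \eqref{eq:u}
is then smooth and nowhere zero in all three variables $(\varepsilon,x,t)$, and equals $G$
at $\varepsilon=0$. Hence its potential $V_\varepsilon$ is smooth in $(\varepsilon,x,t)$,
and vanishes both for $\varepsilon=0$ and for $|x|\ge R$. The mean value theorem gives
\[
  \|V_\varepsilon\|_{C^k(\R\times[0,1])}\le C_k\,\varepsilon
  \qquad\text{for every }k\ge0,
\]
while the conclusions of Theorem~\ref{thm:main} hold for each $\varepsilon>0$. Thus the
free uniqueness theorem at $\alpha\beta=4$ is destroyed by arbitrarily small real potentials
with arbitrarily small support. If instead we take $\eta$ large, \eqref{eq:gain} shows that
the weight $e^{x^2/4}$ in the theorem can be replaced by $e^{x^2/4+\lambda|x|}$ for any
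given $\lambda>0$: it suffices that $a>2\lambda$.
\end{remark}

\begin{remark}[Unequal weights]
For arbitrary $\alpha,\beta>0$ with $\alpha\beta=4$, take $z(t)=(4/\beta^2+i)^{-1}+it$ in
\eqref{eq:G}. Then $\operatorname{Re}z>0$ and $1/z(1)=\beta^2/4-i$, so $|G(\cdot,0)|$ and
$|G(\cdot,1)|$ are multiples of $e^{-x^2/\beta^2}$ and $e^{-x^2/\alpha^2}$. The same proof
now yields \eqref{eq:weights}, without an Appell transformation.
\end{remark}

\begin{remark}[Comparison with the example of \cite{FuSun-2026}]
A compactly supported potential requires tails that solve the free equation. The tails in
\cite{FuSun-2026} are self-similar about the origin. This makes the reality of $V$
automatic, but they must then be found by solving an equation for the profile, and they
improve on the Gaussian by a power of $|x|$. Here the tails come from translation
invariance and improve on the Gaussian exponentially. The equation for the width, the
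cancellation of the quadratic term and the Tricomi function all drop out, and the only new
ingredient is the phase $\psi$.

Fu and Sun also give closed-form potentials of size $O(|x|^{-2})$, and they remark that
their method extends to $\R^n$. We do not reprove these complements to their main theorem.
In $\R^n$, the product $\prod_ju(x_j,t)$ is an endpoint solution for the bounded real
potential $\sum_jV(x_j,t)$, but for $n\ge2$ that potential is not compactly supported.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CassanoFanelli-2015}
B.~Cassano and L.~Fanelli,
\emph{Sharp Hardy uncertainty principle and Gaussian profiles of covariant Schr\"odinger
evolutions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2213--2233.

\bibitem{CowlingPrice-1983}
M.~Cowling and J.~F. Price,
\emph{Generalisations of Heisenberg's inequality}, Harmonic Analysis (Cortona, 1982),
Lecture Notes in Math., vol.~992, Springer, Berlin, 1983, pp.~443--449.

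\bibitem{CufaroPetroni-1999}
N.~Cufaro Petroni, S.~De Martino, S.~De Siena and F.~Illuminati,
\emph{Controlled quantum evolutions}, arXiv:quant-ph/9901054 (1999).

\bibitem{EKPV-JEMS-2008}
L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega,
\emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions},
J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

\bibitem{EKPV-Duke-2010}
L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega,
\emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions},
Duke Math. J. \textbf{155} (2010), 163--187.

\bibitem{EKPV-BAMS-2012}
L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega,
\emph{Uniqueness properties of solutions to Schr\"odinger equations},
Bull. Amer. Math. Soc. \textbf{49} (2012), 415--442.

\bibitem{FuSun-2026}
X.-M. Fu and T.~Sun,
\emph{Compactly supported real scalar potentials realizing the Hardy uncertainty endpoint
for Schr\"odinger evolutions}, arXiv:2609.20202 (2026).

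\bibitem{Hardy-1933}
G.~H. Hardy,
\emph{A theorem concerning Fourier transforms},
J. London Math. Soc. \textbf{8} (1933), 227--231.

\bibitem{Madelung-1927}
E.~Madelung,
\emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. \textbf{40} (1927), 322--326.

\end{thebibliography}

\end{document}
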